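\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ctr}{\mathbin{\lrcorner}}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
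\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The limits of the cohomological method for derived equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A derived equivalence induces an algebraic isometry of total cohomology that is compatible with Hochschild cohomology. Recent results on derived invariance of Hodge numbers use only this structure. We determine how far it can go.

It does not determine the Picard number of a sixfold with trivial canonical bundle, even one covered by a holomorphic symplectic variety. It does not determine $h^{0,q}$ for $3\le q\le n-3$ in any dimension $n\ge7$. In dimension at least ten it determines no individual Hodge number other than eight which are already known to be derived invariants. We also show that the Looijenga--Lunts--Verbitsky Lie algebra is not a derived invariant in any dimension at least three. Orlov's conjecture itself is not decided.
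\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Varieties are smooth, projective and connected over $\bC$. We write $\cD X$ for the bounded derived category of $X$. Orlov's conjecture \cite{Orlov} predicts that if $\cD X\cong\cD Y$, then $\rH^i(X,\bQ)$ and $\rH^i(Y,\bQ)$ are isomorphic Hodge structures for all $i$. Even the equality of Hodge numbers is open. It is known in dimension at most three \cite{PS} and in dimension four \cite{Antieau,AbuafSig}.

Taelman \cite{Taelman} proved the conjecture for hyperk\"ahler varieties. He recovered the Looijenga--Lunts--Verbitsky (LLV) Lie algebra of a holomorphic symplectic variety from the action of Hochschild cohomology on $\rH(X,\bC)$. Leijnse \cite{Leijnse} treated further symplectic varieties, and Abuaf \cite{AbuafTwo} treated all of them. By combining the same action with the Hodge--Riemann relations, Abuaf also proved that $h^{0,2}$ is a derived invariant of arbitrary varieties. He proposed $h^{0,3}$, and then the higher Hodge numbers, as the next targets for this method.

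In this paper we show that the method cannot reach these targets.

\subsection{Cohomological equivalences}
The algebra
\[
\HT^\bullet(X)=\bigoplus_{p,q}\rH^q(X,\wedge^pT_X),
\]
graded by $p+q$, acts on $\rH(X,\bC)$ by contraction. We use Koszul signs for the total degree. The Mukai pairing on $\rH(X,\bC)$ is
\[
\langle v,w\rangle=\int_X v^\vee\, w\, e^{c_1(X)/2},
\]
where $v^\vee=(\sqrt{-1})^{j}v$ for $v$ of degree $j$.

\begin{definition}\label{def:ce}
Let $X$ and $Y$ have the same dimension. A \emph{cohomological equivalence} from $X$ to $Y$ consists of a correspondence $\varphi\in\CH^\bullet(X\times Y)_\bQ$, of mixed codimension, and an isomorphism of graded algebras $\psi\colon\HT^\bullet(X)\to\HT^\bullet(Y)$, such that
\begin{enumerate}
\item $\varphi$ is invertible as a correspondence modulo rational equivalence;
\item the induced map $\varphi\colon\rH(X,\bQ)\to\rH(Y,\bQ)$ respects the Mukai pairings;
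\item $\varphi(a\ctr v)=\psi(a)\ctr\varphi(v)$ for all $a\in\HT^\bullet(X)$ and $v\in\rH(X,\bC)$.
\end{enumerate}
\end{definition}

Every derived equivalence induces a cohomological equivalence, with $\varphi$ the Mukai vector of its kernel. This follows from \cite{Caldararu,CRV,MS}; see also \cite[\S 2]{Taelman}.

Condition (1) alone implies that $X$ and $Y$ have isomorphic noncommutative motives with rational coefficients \cite{Tabuada}. The earlier work closest to ours is an example of Konovalov \cite[Example 8.14]{Konovalov}, who gives fivefolds with the same localizing motive and different Hodge numbers. That example concerns additive invariants. The arguments of Taelman and Abuaf draw their strength from conditions (2) and (3), which our examples also satisfy.

\subsection{Picard numbers}

\begin{bigthm}[\S\ref{subsec:six}]\label{thm:six}
There are cohomologically equivalent sixfolds $X_1$ and $X_2$ with trivial canonical bundle and with Picard numbers and second Betti numbers equal to $16$ and $8$ respectively. Both are \'etale quotients of degree $8$ of one holomorphic symplectic variety.
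\end{bigthm}

So the method that works for holomorphic symplectic varieties already fails for their \'etale quotients. The sixfolds are irregular, but this is not the cause. In \S\ref{subsec:nine} we give examples of dimension nine with $h^{0,q}=0$ for $0<q<9$.

\subsection{Holomorphic forms}
In dimension $n$, the number $h^{0,q}$ is known to be a derived invariant for $q\le2$ \cite{PS,AbuafTwo} and for $q\ge n-2$ \cite{AbuafSig}. For $n\ge7$, the cohomological method fails for every other value of $q$.

\begin{bigthm}[\S\ref{subsec:seven}]\label{thm:forms}
For every $n\ge7$ there are cohomologically equivalent $n$-folds $Y_1$ and $Y_2$ with trivial canonical bundle such that
\[
h^{0,q}(Y_1)-h^{0,q}(Y_2)=2\binom{n-6}{q-3}\neq0\qquad\text{for } 3\le q\le n-3 .
\]
\end{bigthm}

In particular, the homomorphism $\rH^\bullet(Y,\cO_Y)\to\rH^\bullet(X,\cO_X)$ of \cite{AbuafTwo} cannot be shown to be bijective in degree three from conditions (1)--(3).

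\subsection{The other Hodge numbers}
By symmetry it suffices to consider $h^{p,q}$ with $p\ge q$ and $p+q\le n$. It is a derived invariant for the eight pairs
\begin{equation}\label{eq:list}
\begin{gathered}
(0,0),\quad(1,0),\quad(2,0),\quad(n-2,0),\quad(n-1,0),\quad(n,0),\\
(n-3,1),\quad(n-1,1).
\end{gathered}
\end{equation}
The pairs $(1,0)$ and $(2,0)$ were discussed above. The last five come from two sources. Hochschild homology determines $\sum_q h^{q+k,q}$, and the signature theorem of \cite{AbuafSig} determines $\sum_q(-1)^qh^{q+k,q}$ when $n-k$ is even. One applies these for $k=n,\,n-1,\,n-2,\,n-4$.

\begin{bigthm}[\S\ref{sec:all}]\label{thm:all}
Let $n\ge10$, and let $p\ge q\ge0$ with $p+q\le n$. If $(p,q)$ is not in the list \eqref{eq:list}, then there are cohomologically equivalent $n$-folds with different values of $h^{p,q}$.
\end{bigthm}

\subsection{The LLV Lie algebra}
Our last result is about actual derived equivalences. It shows that \cite[Theorem A]{Taelman} needs its symplectic hypothesis.

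\begin{bigthm}[\S\ref{sec:llv}]\label{thm:llv}
For every $n\ge3$ there are derived equivalent $n$-folds with trivial canonical bundle whose LLV Lie algebras are not isomorphic. For $n=3$ they can be taken simply connected.
\end{bigthm}

\begin{remark}
These results fall short of proving or disproving Orlov's conjecture. We do not claim that the pairs in Theorems \ref{thm:six}--\ref{thm:all} are derived equivalent. They show that a proof of the conjecture in dimension six or more must use information beyond Definition \ref{def:ce}, such as integral structures or the objects of $\cD X$ themselves.
\end{remark}

\begin{remark}
The construction behind Theorems \ref{thm:six}--\ref{thm:all} has two steps. On suitable Calabi--Yau varieties of odd dimension, every symplectic transformation of the even cohomology is a cohomological autoequivalence. Two involutions can therefore be conjugate as cohomological autoequivalences while having different traces on the individual groups $\rH^{p,q}$. We then pass to quotients. The examples come from an involution of an Enriques surface with Lefschetz number zero.
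\end{remark}

\section{Cohomological equivalences}

\subsection{Motives modulo Tate twists}
Take the category of varieties with morphism spaces $\CH^\bullet(X\times Y)_\bQ$, and adjoin direct sums and images of projectors. We write $M(X)$ for the object defined by $X$, and $\one$ for that of a point. Products of varieties give a tensor product. Total cohomology is a tensor functor to $\bZ/2$-graded vector spaces, and morphisms respect the subspaces
\[
\HH_k(X):=\bigoplus_{p-q=k}\rH^{p,q}(X).
\]

We use three standard facts.
\begin{itemize}
\item If a finite group $G$ acts on $V$ with smooth quotient, then $M(V/G)=M(V)^G$.
\item We have $M(\bP^1)\cong\one^{2}$, and the motive of an Enriques surface is $\one^{12}$ \cite{BKL,KMP}.
\item The endomorphisms of $\one^{r}$ are exactly the endomorphisms of its rational cohomology.
\end{itemize}

\subsection{Products and quotients}

\begin{lemma}\label{lem:operations}
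\begin{enumerate}
\item The tensor product of cohomological equivalences $X\to Y$ and $X'\to Y'$ is a cohomological equivalence $X\times X'\to Y\times Y'$.
\item Let a finite group $G$ act freely on $X$ and on $Y$. If $(\varphi,\psi)$ is a cohomological equivalence with $\varphi$ and $\psi$ both $G$-equivariant, then $X/G$ and $Y/G$ are cohomologically equivalent.
\end{enumerate}
\end{lemma}

\begin{proof}
The K\"unneth isomorphisms for $\rH$ and $\HT^\bullet$ are compatible with products, contractions and Mukai pairings, up to Koszul signs. These signs depend only on parities, which $\varphi$ and $\psi$ preserve. This proves (1).

For (2), pull-back identifies $M$, $\rH$ and $\HT^\bullet$ of the quotient with the $G$-invariants. It respects products and contractions, and multiplies the Mukai pairing by $|G|$. So we may restrict $\varphi$ and $\psi$ to the invariants.
\end{proof}

\subsection{Trace polynomials}
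For an automorphism $\gamma$ of $X$ put
\[
P_\gamma=\sum_{p,q}\tr\bigl(\gamma^*\mid\rH^{p,q}(X)\bigr)\,x^py^q ,
\]
and let $P(X)=P_{\id}$ be the Hodge polynomial. These polynomials are multiplicative in products. For a free involution $\gamma$ we have $P(X/\gamma)=\frac12(P(X)+P_\gamma)$.

Throughout the paper we write
\[
L=xy,\qquad A=1+L,\qquad B=x+y,\qquad \Theta=(1-L)^2(1+L).
\]
We fix an elliptic curve $E$ and a translation $t$ of $E$ of order two. Then $P(E)=P_t=A+B$.

\section{Calabi--Yau varieties of odd dimension}

In this section $Z$ has odd dimension $m$ and a nowhere vanishing holomorphic $m$-form $\Omega$. We assume given a decomposition
\begin{equation}\label{eq:split}
M(Z)=M^+\oplus M^-,
\end{equation}
where $M^+$ is a sum of copies of $\one$ with cohomology $K:=\rH^\ev(Z,\bQ)$, and $M^-$ has cohomology $T:=\rH^\odd(Z,\bQ)$.

Under this assumption $K_\bC=\HH_0(Z)$, and $\HH_k(Z)=0$ for even $k\ne0$. The spaces $K$ and $T$ are orthogonal for the Mukai pairing. On $K$ the pairing is rational, nondegenerate and alternating, because $m$ is odd.

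\subsection{The action of Hochschild cohomology}
An element of $\HT^j(Z)$ maps $\HH_k(Z)$ to $\HH_{k-j}(Z)$. Contraction with $\Omega$ gives isomorphisms
\begin{equation}\label{eq:free}
\HT^j(Z)\longrightarrow\HH_{m-j}(Z),\qquad a\mapsto a\ctr\Omega .
\end{equation}
In particular $\HT^\bullet(Z)$ acts faithfully. Its only nonzero part of odd degree is $\HT^m(Z)\cong K_\bC$.

\begin{lemma}\label{lem:pairing}
There is a constant $c\neq0$ such that for all $a\in\HT^m(Z)$ and $v\in K_\bC$,
\[
\int_Z\Omega\wedge(a\ctr v)=c\,\langle a\ctr\Omega,\,v\rangle .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:free}, the left side defines a bilinear form $b(w,v)$ on $K_\bC$, where $w=a\ctr\Omega$.

For local sections $\xi$ of $\wedge^sT_Z$ and $\alpha$ of $\Omega^s_Z$ we have
\[
(\xi\ctr\Omega)\wedge\alpha=\pm(\xi\ctr\alpha)\,\Omega,
\]
with a sign depending only on $s$ and $m$. Hence there are nonzero constants $c_r$ with
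\[
b(w,v)=c_r\int_Z w\,v\qquad\text{for } w\in\rH^{r,r}(Z).
\]
Both sides vanish on $v\in\rH^{s,s}(Z)$ unless $s=m-r$. It remains to show that $c_{r+1}=-c_r$.

Let $\lambda$ be the class of an ample line bundle. Tensoring with its $k$-th power is an autoequivalence, so multiplication by $e^{k\lambda}$ is part of a cohomological equivalence. It is the identity on $\rH^{m,0}$ and on $\rH^{0,m}$. Condition (3) of Definition \ref{def:ce} then gives $b(e^{k\lambda}w,e^{k\lambda}v)=b(w,v)$ for all $k$. The term linear in $k$ is
\[
b(\lambda w,v)+b(w,\lambda v)=0 .
\]
Taking $w=\lambda^r$ and $v=\lambda^{m-1-r}$ gives $c_{r+1}=-c_r$.
\end{proof}

\begin{proposition}\label{prop:sp}
Let $u$ be a symplectic automorphism of $K$. Then $\varphi=u\oplus\id_{M^-}$ is part of a cohomological equivalence $(\varphi,\psi)$ from $Z$ to itself.
\end{proposition}

\begin{proof}
Conditions (1) and (2) are clear. Using \eqref{eq:free}, define a graded linear bijection $\psi$ by
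\[
\psi(a)\ctr\Omega=\varphi(a\ctr\Omega).
\]
We verify condition (3) for $a\in\HT^j(Z)$. The case $j=0$ is trivial.

Suppose that $j>0$ is even. Then $a\ctr\Omega\in T_\bC$, so $\psi(a)=a$. The element $a$ preserves $T_\bC$, and it kills $K_\bC$ because $\HH_{-j}(Z)=0$. So it commutes with $\varphi$.

Suppose that $j$ is odd, so that we may assume $j=m$. For odd $k\ne m$, both $a$ and $\psi(a)$ kill $\HH_k(Z)$, because $\HH_{k-m}(Z)=0$. On $\HH_m(Z)=\bC\,\Omega$, condition (3) is the definition of $\psi$.

Finally let $v\in K_\bC$. Both $a\ctr v$ and $\psi(a)\ctr uv$ lie in the line $\rH^{0,m}(Z)$, on which $\varphi$ is the identity. By Lemma \ref{lem:pairing} they are equal, since
\[
\langle\psi(a)\ctr\Omega,\,uv\rangle=\langle u(a\ctr\Omega),\,uv\rangle=\langle a\ctr\Omega,\,v\rangle .
\]

So $\psi(a)$ acts as $\varphi a\varphi^{-1}$. As the action is faithful, $\psi$ is multiplicative.
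\end{proof}

\subsection{Conjugating involutions}

\begin{proposition}\label{prop:conj}
Let $\gamma_1$ and $\gamma_2$ be involutions of $Z$ respecting \eqref{eq:split}, and let $\epsilon=\pm1$. Assume that
\[
\gamma_2^*=\epsilon\,\gamma_1^*\ \text{ on } M^-,\qquad \tr(\gamma_2^*\mid K)=\epsilon\,\tr(\gamma_1^*\mid K).
\]
Then there is a cohomological equivalence $(\varphi,\psi)$ from $Z$ to itself, respecting \eqref{eq:split}, such that
\[
\varphi\,\gamma_1^*=\epsilon\,\gamma_2^*\,\varphi\quad\text{and}\quad \psi\,\gamma_1^*=\gamma_2^*\,\psi .
\]
\end{proposition}

\begin{proof}
The maps $\gamma_1^*$ and $\epsilon\gamma_2^*$ are symplectic involutions of $K$ with the same trace. The two eigenspaces of such an involution are orthogonal and nondegenerate, and a symplectic space over $\bQ$ is determined by its dimension. So there is a symplectic automorphism $u$ of $K$ with $u\gamma_1^*=\epsilon\gamma_2^*u$.

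Take $(\varphi,\psi)$ from Proposition \ref{prop:sp}. The first identity holds on both summands of \eqref{eq:split}. On operators, $\psi$ is conjugation by $\varphi$, and the action of $\gamma_i$ on $\HT^\bullet(Z)$ is conjugation by $\gamma_i^*$. The scalar $\epsilon$ does not affect conjugation, so the second identity follows by faithfulness.
\end{proof}

\section{Two K3 surfaces}

Let $S$ be a K3 surface with a free involution $\iota$. We write $M(S)^\pm$ and $\rH(S)^\pm$ for the eigenspaces of $\iota$. Then $M(S)^+\cong\one^{12}$. The Hodge polynomials of $\rH(S)^+$ and $\rH(S)^-$ are $1+10L+L^2$ and $x^2+10L+y^2$.

Both surfaces below are classical models of K3 covers of Enriques surfaces; see \cite[V.23]{BHPV}.

\subsection{An involution with Lefschetz number zero}
Choose distinct $c_0,\dots,c_5\in\bC$, and let $S_1\subset\bP^5$ be defined by
\[
\sum_{j=0}^5c_j^kz_j^2=0,\qquad k=0,1,2 .
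\]
By the Vandermonde determinant, every point of $S_1$ has at least four nonzero coordinates. Hence $S_1$ is a smooth K3 surface.

Let $\iota$ change the signs of $z_3,z_4,z_5$, and let $\nu$ change the signs of $z_4,z_5$. These involutions commute, and $\iota$ is free.

\begin{lemma}\label{lem:nu}
The involution $\nu$ preserves the holomorphic $2$-form. Its trace polynomial is $(1-L)^2$ on $\rH(S_1)^+$ and $x^2+6L+y^2$ on $\rH(S_1)^-$.
\end{lemma}

\begin{proof}
The fixed locus of $\nu$ is $S_1\cap\{z_4=z_5=0\}$, which consists of eight points. At an isolated fixed point the differential is $-1$, so $\nu$ preserves the $2$-form.

The fixed locus of $\nu\iota$ is $S_1\cap\{z_3=0\}$. This is a smooth curve of genus five, with Euler characteristic $-8$.

By the Lefschetz formula, the trace of $\nu$ is $\frac12(8-8)=0$ on $\rH(S_1)^+$ and $\frac12(8+8)=8$ on $\rH(S_1)^-$. Since $\nu$ acts trivially on $\rH^0$, $\rH^4$, $\rH^{2,0}$ and $\rH^{0,2}$, this determines both polynomials.
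\end{proof}

\subsection{An involution acting trivially on the anti-invariant part}
Consider the involution $(r,s)\mapsto(-r,-s)$ of $\bP^1\times\bP^1$. The invariant polynomials of bidegree $(4,4)$ form a linear system without base points. A general one, $f$, therefore defines a smooth curve avoiding the four fixed points.

Let $S_2$ be the K3 surface $w^2=f(r,s)$, with the commuting involutions
\[
\iota(r,s,w)=(-r,-s,-w),\qquad \beta(r,s,w)=(-r,-s,w).
\]
Then $\iota$ is free, and $\beta$ preserves the $2$-form $dr\wedge ds/w$.

\begin{lemma}\label{lem:beta}
The involution $\beta$ is the identity on $M(S_2)^-$. Its trace polynomial on $\rH(S_2)^+$ is $1-6L+L^2$.
\end{lemma}

\begin{proof}
The product $\delta=\beta\iota$ is the covering involution, so its invariant part is $M(\bP^1\times\bP^1)$. The involution $\iota$ acts trivially on this motive, which is therefore contained in $M(S_2)^+$. Hence $\delta=-1$ and $\beta=1$ on $M(S_2)^-$.

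On $\rH(S_2)^+$ we have $\beta=\delta$. It acts by $+1$ on $\rH(\bP^1\times\bP^1)$ and by $-1$ on a complement, which has dimension eight and type $(1,1)$.
\end{proof}

\section{The examples}

\subsection{Proof of Theorem \ref{thm:six}}\label{subsec:six}
Put
\[
Z=(S_1\times S_2\times E)/H,\qquad H=\bigl\{(\iota^a,\iota^b,(-1)^c)\ :\ a+b+c\text{ even}\bigr\}.
\]
The group $H$ has order four. It acts freely and preserves the holomorphic volume form, so $Z$ is a fivefold with trivial canonical bundle.

Let $M(E)^\pm$ be the eigenspaces of $-1$. Thus $M(E)^+=M(\bP^1)$, and $M(E)^-$ has cohomology $\rH^1(E)$. Taking $H$-invariants gives $M(Z)=M^+\oplus M^-$, where
\[
M^\pm=M(S_1)^\pm\otimes M(S_2)^\pm\otimes M(E)^\pm .
\]
This decomposition has the form \eqref{eq:split}.

Consider the involutions of $Z$ induced by
\[
\gamma_1=(\nu,1,1),\qquad\gamma_2=(\nu,\beta,1).
\]
Both preserve the volume form. By Lemma \ref{lem:beta} they agree on $M^-$. By Lemmas \ref{lem:nu} and \ref{lem:beta}, their trace polynomials on $K$ are
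\begin{equation}\label{eq:traces}
\Theta\cdot(1+10L+L^2)\quad\text{and}\quad\Theta\cdot(1-6L+L^2).
\end{equation}
Both vanish at $L=1$. So Proposition \ref{prop:conj} applies with $\epsilon=1$.

The involution $(\gamma_i,t)$ of $Z\times E$ is free and preserves the volume form. By Lemma \ref{lem:operations}, the sixfolds
\[
X_i=(Z\times E)/(\gamma_i,t),\qquad i=1,2,
\]
are cohomologically equivalent. They have trivial canonical bundle, and both are \'etale quotients of degree $8$ of $S_1\times S_2\times E\times E$. From \eqref{eq:traces} we get
\begin{equation}\label{eq:D6}
P(X_1)-P(X_2)=8\,\Theta\,(A+B)\,L .
\end{equation}

The space $\rH^2(Z)$ has dimension $21$ and type $(1,1)$. By \eqref{eq:traces}, the traces of $\gamma_1$ and $\gamma_2$ on it are $9$ and $-7$. Their invariant subspaces thus have dimensions $15$ and $7$. Since $\rH^1(Z)=0$, we have
\[
\rH^2(X_i)=\rH^2(Z)^{\gamma_i}\oplus\rH^2(E).
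\]
This space has type $(1,1)$, and dimension $16$ for $i=1$ and $8$ for $i=2$. \qed

\subsection{Examples without intermediate holomorphic forms}\label{subsec:nine}

\begin{proposition}
There are cohomologically equivalent ninefolds with trivial canonical bundle and $h^{0,q}=0$ for $0<q<9$, whose Picard numbers are $35$ and $27$.
\end{proposition}

\begin{proof}
Let $\kappa$ be the involution of $Z$ induced by $(1,1,-1)$. It acts by $\pm1$ on $M^\pm$, so it commutes with the map $\varphi$ used in \S\ref{subsec:six}, and hence also with $\psi$.

For $i=1,2$, let $(\bZ/2)^2$ act on $Z\times S_1\times S_2$ through the generators $(\gamma_i,\iota,\iota)$ and $(\kappa,\iota,1)$. The action is already free on $S_1\times S_2$. By Lemma \ref{lem:operations}, the two quotients are cohomologically equivalent.

The holomorphic forms on the product have the basis $\Omega^a\sigma_1^b\sigma_2^c$ with $a,b,c\in\{0,1\}$, where $\sigma_j$ is the $2$-form of $S_j$. The two generators act on this form by $(-1)^{b+c}$ and $(-1)^{a+b}$. So only the constants and the volume form are invariant.

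The invariant part of $\rH^2$ has dimension $15+20$ for $i=1$ and $7+20$ for $i=2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:forms}}\label{subsec:seven}
Let $C=(S_1\times E)/(\iota,-1)$. This is a Calabi--Yau threefold of type K in the sense of Oguiso and Sakurai \cite{OS}. It has a decomposition \eqref{eq:split} with $M^\pm=M(S_1)^\pm\otimes M(E)^\pm$.

This time we take the involutions of $C$ induced by
\[
\gamma_1=(\nu,1),\qquad\gamma_2=(\nu,-1).
\]
They agree on $M^+$ and are opposite on $M^-$. By Lemma \ref{lem:nu},
\[
P_{\gamma_1}=\Theta+\Xi,\qquad P_{\gamma_2}=\Theta-\Xi,\qquad\text{where }\ \Xi=B\,(B^2+4L).
\]
Both involutions have trace zero on $K$. So Proposition \ref{prop:conj} applies with $\epsilon=-1$, and gives $(\varphi,\psi)$ with $\varphi\gamma_1^*=-\gamma_2^*\varphi$.

On $C\times C$ the two signs cancel. The cohomological equivalence $(\varphi\otimes\varphi,\psi\otimes\psi)$ therefore intertwines $(\gamma_1,\gamma_1)$ and $(\gamma_2,\gamma_2)$. Both of these involutions preserve the volume form of $C\times C$. By Lemma \ref{lem:operations}, the sevenfolds
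\[
Y_i=(C\times C\times E)/(\gamma_i,\gamma_i,t),\qquad i=1,2,
\]
are cohomologically equivalent, and they have trivial canonical bundle. We have
\begin{equation}\label{eq:D7}
P(Y_1)-P(Y_2)=\tfrac12\bigl(P_{\gamma_1}^2-P_{\gamma_2}^2\bigr)(A+B)=2\,\Theta\,(A+B)\,\Xi .
\end{equation}

For general $n\ge7$, replace $Y_i$ by $Y_i\times E^{n-7}$. Setting $x=0$ in the difference of Hodge polynomials gives $2y^3(1+y)^{n-6}$. This is the formula in the theorem. \qed

\section{The other Hodge numbers}\label{sec:all}

In this section we prove Theorem \ref{thm:all}. The bookkeeping follows the description of the Hodge ring by Kotschick and Schreieder \cite{KS}.

Let $\mathcal I_n$ be the $\bQ$-span of the polynomials $P(X)-P(Y)$, where $X$ and $Y$ run over cohomologically equivalent $n$-folds. It suffices to find an element of $\mathcal I_n$ in which the coefficient of $x^py^q$ is nonzero.

\begin{lemma}\label{lem:ideal}
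Let $j,d\ge0$ with $j+d=n-4$, and let $0\le i\le d$. If $j\ge3$ or $0<i<d$, then
\[
F_{j,i}:=\Theta\,(A+B)\,(x^j+y^j)\,(L^i+L^{d-i})
\]
lies in $\mathcal I_n$.
\end{lemma}

\begin{proof}
Give $A$ and $B$ weight one and $L$ weight two. We have
\[
A=P(\bP^1),\qquad B=P(E)-P(\bP^1),\qquad L=P(\bP^1\times\bP^1)-P(\bP^2).
\]
By Lemma \ref{lem:operations}, multiplication by a monomial of weight $m$ in $A,B,L$ maps $\mathcal I_n$ to $\mathcal I_{n+m}$.

By \eqref{eq:D6} and \eqref{eq:D7}, we have $\Theta(A+B)L\in\mathcal I_6$ and $\Theta(A+B)B^3\in\mathcal I_7$. Hence $\Theta(A+B)\,Q\in\mathcal I_n$ for every monomial $Q$ of weight $n-4$ that is divisible by $L$ or by $B^3$.

Now $x^j+y^j$ is a combination of monomials of weight $j$ in $B$ and $L$. If $j\ge3$, each of these is divisible by $L$ or by $B^3$. Likewise $L^i+L^{d-i}$ is a combination of monomials of weight $d$ in $A$ and $L$, which can all be taken divisible by $L$ if $0<i<d$.
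\end{proof}

\begin{lemma}\label{lem:coefficient}
Let $d,r\ge0$ with $2r\le d+3$ and $(d,r)\ne(1,1)$. Then there is an $i$ with $0\le i\le d$ such that the coefficient of $L^r$ in $\Theta\cdot(L^i+L^{d-i})$ is nonzero. If $d\ge4$ and $r\ge1$, we can take $0<i<d$.
\end{lemma}

\begin{proof}
We have $\Theta=1-L-L^2+L^3$. The following choices satisfy all the requirements.
\[
\begin{array}{c|c|c}
\text{case}&i&\text{coefficient}\\ \hline
2r\le d&r&1\text{ or }2\\
2r=d+1&r-2&-1\\
2r=d+2&r-1&-2\\
2r=d+3&r-2&-2
\end{array}
\]
In the second row $r\ge2$ because $(d,r)\ne(1,1)$, and $r\ge3$ if $d\ge4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
The pair $(1,1)$ is covered by $X_i\times E^{n-6}$, by \eqref{eq:D6}. The pair $(3,0)$ is covered by Theorem \ref{thm:forms}. We exclude these two from now on.

Put $k=p-q$, so that $x^py^q=x^kL^q$. Since $(p,q)$ is not in \eqref{eq:list}, we have $k\le n-3$.

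Suppose that $k\ge1$. Take $j=k-1$, so that $d=n-k-3$ and $2q\le d+3$. The part of $F_{j,i}$ in $x^k\,\bQ[L]$ is a nonzero multiple of
\[
x^k\,\Theta\cdot(L^i+L^{d-i}).
\]
The case $(d,q)=(1,1)$ is the excluded pair $(n-3,1)$, so Lemma \ref{lem:coefficient} applies with $r=q$. If $k\ge4$, then $j\ge3$. If $k\le3$, then $q\ge1$, and $d\ge4$ because $n\ge10$; so we can take $0<i<d$. In both cases $F_{j,i}\in\mathcal I_n$ by Lemma \ref{lem:ideal}.

Suppose that $k=0$, so that $q\ge2$. Take $j=1$, so that $d=n-5\ge5$. The part of $F_{1,i}$ in $\bQ[L]$ is
\[
2L\,\Theta\cdot(L^i+L^{d-i}).
\]
Lemma \ref{lem:coefficient} applies with $r=q-1$ and gives an $i$ with $0<i<d$. Again $F_{1,i}\in\mathcal I_n$ by Lemma \ref{lem:ideal}.
\end{proof}

\section{The LLV Lie algebra}\label{sec:llv}

For $\lambda\in\rH^2(X,\bQ)$, let $e_\lambda$ be cup product with $\lambda$. The LLV Lie algebra $\fg(X)$ is generated by the $\fsl_2$-triples $(e_\lambda,h,f_\lambda)$, for those $\lambda$ that have the hard Lefschetz property. It is semisimple \cite{LL}.

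Suppose that a graded Lefschetz algebra is a tensor product, and that its part of degree two is the direct sum of those of the factors. Then its Lie algebra is the product of the Lie algebras of the factors. This follows by varying $s$ in the identity $f_{s\lambda+\mu}=s^{-1}f_\lambda+f_\mu$.

\begin{proof}[Proof of Theorem \ref{thm:llv}]
Let $V\subset\bP^1\times\bP^4$ be a general complete intersection of bidegrees $(1,1)$ and $(1,4)$. It is a simply connected Calabi--Yau threefold. Projection to $\bP^4$ makes it a small resolution of a quintic containing a plane, with $16$ nodes.

Let $V^+$ be the projective small resolution obtained by flopping all $16$ exceptional curves. It is simply connected as well, and $\cD V\cong\cD V^+$ by \cite{Bridgeland}. Both threefolds have $\rH^1=\rH^5=0$. So their LLV algebras act trivially on $\rH^3$ and faithfully on the six-dimensional even cohomology.

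The space $\rH^2(V,\bQ)$ has as a basis the hyperplane classes $F$ of $\bP^1$ and $D$ of $\bP^4$. They satisfy
\[
F^2=0,\qquad D^2F=4,\qquad D^3=5 .
\]
With $U=D-\frac5{12}F$ we get $\rH^\ev(V,\bQ)=\bQ[F,U]/(F^2,U^3)$. Hence $\fg(V)\cong\fsl_2\times\fsl_2$.

Each flopped curve has degree $1$ on $F$ and degree $0$ on $D$. The cubic form of $V^+$ is therefore
\[
(aD+bF)^3=5a^3+12a^2b-16b^3 .
\]
Its discriminant is $4\cdot12^3\cdot16-27\cdot5^2\cdot16^2\ne0$, so over $\bC$ it is a sum of two cubes. Thus $\rH^2(V^+,\bC)$ has a basis $u,v$ with $uv=0$ and $u^3=v^3\ne0$.

It follows that $\rH^\ev(V^+,\bC)$ is generated by $1$ as a $\fg(V^+)_\bC$-module. Since $\rH^0$ is a one-dimensional eigenspace of $h$ and the Lie algebra is semisimple, this module is irreducible.

Suppose that $\fg(V^+)_\bC\cong\fsl_2\times\fsl_2$. Then this faithful irreducible module is $\bC^2\otimes\bC^3$. The elements $e_u$ and $e_v$ are nilpotent and commute, so their components in each factor $\fsl_2$ are proportional. They therefore act as linearly independent linear forms in the algebra $\bC[N_1,N_2]/(N_1^2,N_2^3)$, where $N_1$ and $N_2$ are nonzero nilpotent elements of the two factors. In this algebra, a product of two nonzero linear forms vanishes only if both are multiples of $N_1$. This contradicts $e_ue_v=0$. Hence $\fg(V)\not\cong\fg(V^+)$.

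For $n>3$, take $V\times E^{n-3}$ and $V^+\times E^{n-3}$. They are derived equivalent. Since $\rH^1(V)=\rH^1(V^+)=0$, their LLV algebras are $\fg(V)\times\fg(E^{n-3})$ and $\fg(V^+)\times\fg(E^{n-3})$. These are not isomorphic, by uniqueness of the decomposition into simple factors.
\end{proof}

\end{document}
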